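\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cpkk}{{\overline{{\mathbb C}{\mathbb P}^2}}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Exotic structures on definite four-manifolds]{Exotic structures on
definite four-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Stipsicz and Szab\'o that a
  smoothable, closed, oriented, definite four-manifold with
  $\pi_1=\Z/2\Z$ and $b_2>0$ has infinitely many smooth structures.
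  The main observation is that the meridian of the Akhmedov-Park
  genus-2 surface generates a normal subgroup of the fundamental group
  of its complement. As a consequence, no framings or based push-offs
  of this surface are needed in the fundamental group calculation.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Levine, Lidman and Piccirillo \cite{LLP} found the first exotic closed
four-manifold with definite intersection form; its fundamental group is
$\Z/2\Z$. Stipsicz and Szab\'o then produced infinite families with this
fundamental group, first for $b_2\geq 4$ in \cite{SS1} and then for every
positive $b_2$ in \cite{SS2}; see \cite{BSS, BSS2} for later developments.
Our aim is to give a simpler proof of the main result of \cite{SS2}:

\begin{thm}\label{thm:main}
  Let $X$ be a closed, oriented, topological four-manifold with
  $\pi_1(X)=\Z/2\Z$ whose intersection form is definite and of positive
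  rank. If $X$ is smoothable, then it carries infinitely many pairwise
  non-diffeomorphic smooth structures.
\end{thm}

As in \cite{SS2}, the examples are blow-ups of free quotients of simply
connected manifolds. Writing $M_{SW}$ for the largest absolute value of
a Seiberg-Witten invariant, what we need is the following.

\begin{thm}\label{thm:cover}
  There are smooth, closed, oriented, simply connected four-manifolds
  $X_n$ $(n\geq 1)$ with $b_2^+=1$ and $b_2^-=3$, each admitting a smooth,
  free, orientation preserving involution, such that
  $M_{SW}(X_n)\to\infty$.
\end{thm}

We keep the construction scheme of \cite{SS2}: $X_n$ is the double of
a four-manifold along the genus-2 surface $G$ which Akhmedov and Park
\cite{AP} built from a braided torus. The difficult step is simple
connectivity. In \cite{SS2} it is proved by constructing a particular
trivialization of the normal bundle of $G$, following based push-offs
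of loops into the complement, and combining the outcome with the
calculation of Baldridge and Kirk \cite{BK} for a pair of Lagrangian tori in
$T^4$. The recent treatment of the same surface in \cite{Kirk, BK2}
also works with a specific framing and based push-offs.

We replace all of this by Proposition~\ref{prop:normal}: \emph{the cyclic
subgroup generated by a meridian of $G$ is normal in the fundamental
group of the complement}. This subgroup is then normal in the
fundamental group of the double as well, and the quotient depends only
on the two closed summands and the homotopy classes of the maps of $G$ into
them. The quotient is seen to be trivial in a few lines. So the group is
cyclic, and a homological remark finishes the argument. The proposition
is modelled on Nori's theorem on complements of nodal curves \cite{Nori},
but its proof is an elementary application of the Seifert-Van Kampen
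theorem. We are not aware of an earlier statement of it.

The remaining shortcuts are borrowed. Summands of the form $S^1\times M^3$
were used by Akhmedov \cite{Akh}, and the way in which one commutation
relation destroys their fundamental group is familiar from
\cite{AP, BK, SS2}. The gluing map is one suggested by Baykur, Stipsicz
and Szab\'o \cite{BSS}. Following Fintushel, Park and Stern \cite{FPS} and
\cite{BSS}, we only estimate the growth of one Seiberg-Witten value.
Thus we need no basis of $H_2$, no adjunction inequality and no
vanishing result.

\begin{rem}
  By determining all basic classes, \cite{SS2} also obtains irreducible
  examples with $b_2=1,2$. Irreducibility is not part of
  Theorem~\ref{thm:main}, and we do not address it.
\end{rem}

Section~\ref{sec:background} states the standard results we quote.
In Section~\ref{sec:b2=1} we construct the manifolds $X_n$, show that they
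are simply connected, estimate their invariants, and deduce the two
theorems.

\section{Background}
\label{sec:background}

\subsection{The homeomorphism classification}
Hambleton and Kreck \cite[Theorem~C]{HK} showed that a closed, oriented
four-manifold with finite cyclic fundamental group is determined up to
homeomorphism by that group, the intersection form, the Kirby-Siebenmann
invariant and the $w_2$-type. The last of these records whether the
manifold and its universal cover are spin.

\begin{thm}\label{thm:top}
  Any two smooth, closed, oriented, negative definite four-manifolds
  with $\pi_1=\Z/2\Z$ and with the same positive $b_2$ are homeomorphic.
\end{thm}
\begin{proof}
  The Kirby-Siebenmann invariants vanish, and both forms are diagonal by
  Donaldson's theorem \cite{Don}. In particular, each manifold has a
  homology class of odd square. Since $H_2(\Z/2\Z;\Z)=0$, this class is
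  represented by a map of $S^2$. The map lifts to the universal cover,
  and $w_2$ is non-zero on the lift. Hence the manifolds and their covers are
  all non-spin, and \cite{HK} applies.
\end{proof}

\subsection{Symplectic sums}
\label{ssec:sum}
Let $G_i\subset (Z_i,\omega_i)$, $i=1,2$, be closed, connected symplectic
surfaces of self-intersection $0$ and equal area. Choose an isomorphism of
their normal bundles which covers an orientation preserving
diffeomorphism $G_1\to G_2$ and reverses the orientation of the fibers, and
use it to glue the complements of tubular neighborhoods. By Gompf's theorem
\cite{Gompf}, the result has a symplectic form which agrees with
$\omega_1$ and $\omega_2$ away from the gluing region.

\subsection{Seiberg-Witten invariants}
\label{ssec:SW}
A smooth, closed, oriented four-manifold $X$ with $b_2^+>1$ has a
finitely supported Seiberg-Witten function $SW_X\colon Spin^c(X)\to\Z$,
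defined up to an overall sign. Suppose that $\omega$ is a symplectic form
on $X$ with canonical spin$^c$ structure $\s_\omega$. Taubes \cite{T1, T2}
proved that
\begin{equation}\label{eq:taubes}
  SW_X(\s_\omega)=\pm 1,\qquad
  SW_X(\s_\omega+e)=0 \ \text{ if } e\neq 0 \text{ and } e\cdot[\omega]=0,
\end{equation}
where $e\in H^2(X;\Z)$.

If $X$ is simply connected and $b_2^+=1$, then each spin$^c$ structure $\s$
has two invariants $SW_X^\pm(\s)$, one for each chamber, and they differ by
at most $1$ (see \cite{KM}). As in \cite{BSS}, put
\[
  M_{SW}(X)=\max_{\s,\,\pm}\ \vert SW^\pm_X(\s)\vert .
\]
This number is finite, because for a fixed generic metric and perturbation
only finitely many moduli spaces are non-empty. It is invariant
under orientation preserving diffeomorphisms, and the blow-up formula
\cite{FS} gives
\begin{equation}\label{eq:blowup}
  M_{SW}(X\#\cpkk)\geq M_{SW}(X).
\end{equation}

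\subsection{The torus surgery formula}
Let $W$ be a compact, oriented four-manifold with $\partial W=T^3$ and
$b_2^+(W)\geq 1$. Let $\ft$ be a spin$^c$ structure on $W$ with
$c_1(\ft)\vert_{\partial W}=0$. For a primitive class
$\gamma\in H_1(\partial W;\Z)$, form $W(\gamma)=W\cup T^2\times D^2$ with
$[\partial D^2]=\gamma$. The structure $\ft$ extends to $W(\gamma)$, and we
let ${\mathcal S}(\gamma)$ be the sum of the Seiberg-Witten invariants of
all its extensions. If $w,\lambda$ are part of a basis of
$H_1(\partial W;\Z)$, then the formula of Morgan, Mrowka and Szab\'o
\cite{MMSz} reads
\begin{equation}\label{eq:formula}
  {\mathcal S}(nw+\lambda)=n\,{\mathcal S}(w)+{\mathcal S}(\lambda).
\end{equation}
Here the overall signs of the invariants are chosen compatibly, and the
invariants of a filling with $b_2^+=1$ are taken in a suitable chamber.
Neither choice will matter to us.

\section{Exotic structures on definite manifolds with $b_2=1$}
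\label{sec:b2=1}

We start from a torus bundle over the torus, find a genus-2 surface in its
blow-up, and double along this surface. One torus surgery on each side
then gives the manifolds $X_n$.

\subsection{The construction of the four-manifolds}
\label{ssec:cons}
Let $F=\R^2/\Z^2$ have coordinates $(z_1,z_2)$, and let $B=\R^2/\Z^2$ have
coordinates $(z_3,z_4)$. Fix a smooth function $h\colon\R\to\R$ which
vanishes on $[-\frac14,\frac14]$ and satisfies $h(t+1)=h(t)+1$. Then
$\phi(z_1,z_2)=(z_1+h(z_2),z_2)$ is an area preserving Dehn twist of $F$. Put
\[
  M=(F\times\R)\big/\,(q,z_4+1)\sim(\phi(q),z_4),\qquad V=S^1\times M,
\]
where $z_3$ is the coordinate on $S^1$. The manifold $V$ is an $F$-bundle
over $B$, and $dz_1\wedge dz_2+dz_3\wedge dz_4$ is a symplectic form on it.

Let $\Delta\subset F$ be the disk of radius $\frac18$ about $0$, and let
$D\subset B$ be the disk of radius $\frac14$ about $0$. On $D$ we use the
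complex coordinate $\zeta=z_3+iz_4$. The part of $V$ over $D$ is
$F\times D$. Since $\phi$ is the identity on $\Delta$, the product
$\Delta\times B$ also lies in $V$.

\smallskip\noindent
\emph{The surface.} Consider the tori
\[
  S=\{0\}\times B,\qquad
  T=\{(z_1,z_2,\zeta)\in F\times D \mid
  \zeta=\pm\tfrac18 e^{\pi i h(z_1)}\}.
\]
The braided torus $T$ is a connected double cover of $F$. It is symplectic,
because $dz_3\wedge dz_4$ vanishes on it. Inside $\Delta\times D$ we have
\[
  S\cup T=(\{0\}\times D)\cup(\Delta\times\{\pm\tfrac18\}).
\]
So $S$ and $T$ meet in two points $p_\pm=(0,\pm\frac18)$, and near each of
them they look like the coordinate axes of $\C^2$. Smooth the intersection
at $p_+$ and blow up $p_-$. As in \cite{AP}, this gives a symplectic
genus-2 surface
\[
  G\subset Z=V\#\cpkk,\qquad [G]^2=([S]+[T])^2-4=0.
\]

Let $x,y,a,b$ be the loops based at $p_+$ in the directions
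$z_1,z_2,z_3,z_4$. The pair $(a,b)$ is a positive basis of $\pi_1(S)$. A
positive basis of $\pi_1(T)$ is homotopic in $F\times D$ to $(x^2,y)$, and
we denote it by the same symbols.

\smallskip\noindent
\emph{The surgery.} Let $\ell\subset M$ be the circle
$\{z_1=z_4=\frac12\}$. The torus $L=S^1\times\ell$ is Lagrangian, and it is
disjoint from $F\times D$ and from $\Delta\times B$. Let $w$ be a meridian
of $\ell$, and let $\lambda$ be the longitude lying in the fiber
$\{z_4=\frac12\}$. For $n\in\Z$, let $M_n$ be the result of Dehn surgery on
$\ell$ with slope $nw+\lambda$, and let $M_\infty=M$. Put
\[
  V_n=S^1\times M_n,\qquad Z_n=V_n\#\cpkk .
\]
Thus $Z_n$ is obtained from $Z$ by a torus surgery on $L$, and it still
contains $G$.

\smallskip\noindent
\emph{The double.} The circle created by the smoothing cuts $G$ into
punctured copies of $T$ and $S$. Choose a diffeomorphism from the first of
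these to the second which is the identity on the circle and acts on first
homology by
\begin{equation}\label{eq:r}
  x^2\mapsto b,\qquad y\mapsto a .
\end{equation}
This is possible with an orientation reversing map, because $(b,a)$ is a
negative basis. Together with its inverse, the map defines an orientation
reversing involution $r$ of $G$, which we take to be a reflection near the
circle.

Fix \emph{any} trivialization $N=G\times D^2$ of a small tubular
neighborhood of $G$. With $S^1\subset\C$, the map
\[
  \Psi\colon G\times S^1\to G\times S^1,\qquad \Psi(g,\theta)=(r(g),-\theta)
\]
is a free, orientation reversing involution of $\partial N$.

\begin{defn}
  For $m,n\in\Z\cup\{\infty\}$ let
  \[
    X_{m,n}=(Z_m-\Int N)\cup_\Psi (Z_n-\Int N),
  \]
  and for a positive integer $n$ let $X_n=X_{n,n}$.
\end{defn}

Interchanging the two halves defines a smooth, orientation preserving
involution $\iota_n$ of $X_n$. It is free, since it acts on the common
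boundary as $\Psi$. From $\chi(Z_n)=1$ and $\sigma(Z_n)=-1$ we get
\begin{equation}\label{eq:numbers}
  \chi(X_{m,n})=6,\qquad \sigma(X_{m,n})=-2,\qquad
  b_2^+(X_{m,n})=1+b_1(X_{m,n}).
\end{equation}

\subsection{Fundamental group calculations}
\label{ssec:pi1}
The goal of this subsection is the following.

\begin{thm}\label{thm:pi1}
  For all integers $m,n$ the manifold $X_{m,n}$ is simply connected.
\end{thm}

We need one fact about the closed manifold $V_n$, and one about the
complement of $G$.

\begin{lem}\label{lem:V}
  Let $n\in\Z$. The element $a$ is central in $\pi_1(V_n)$. In any quotient
  of $\pi_1(V_n)$ in which $y$ and $b$ commute, we have $x=y=1$, and the
  quotient is generated by $a$ and $b$.
\end{lem}
\begin{proof}
  We have $\pi_1(V_n)=\langle a\rangle\times\pi_1(M_n)$, and the second
  factor is $\pi_1(M-\ell)$ modulo the relation $w^n\lambda=1$. Slide $y$
  once around the $z_4$-direction, keeping $z_1=0$. It misses $\ell$ and
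  returns as $\phi_*(y)=xy$, so $b^{-1}yb=xy$ in $\pi_1(M-\ell)$. Hence
  $x=1$ in the quotient.

  The torus $\{z_2=0\}\subset M$ has $x$ and $b$ as its standard loops, and it
  meets $\ell$ once, transversally. So $w$ is conjugate to $[x,b]^{\pm1}$, and
  therefore $w=1$ in the quotient. It follows that the map from
  $\pi_1(M-\ell)$ to the quotient factors through $\pi_1(M)$. The latter
  group is generated by $x,y,b$, and in it $\lambda$ is conjugate to
  $y^{\pm 1}$. The relation $w^n\lambda=1$ now gives $y=1$.
\end{proof}

\begin{prop}\label{prop:normal}
  A meridian of $G$ generates a normal subgroup of $\pi_1(Z_n-G)$.
\end{prop}
\begin{proof}
  The group $\Pi=\pi_1(Z-(G\cup L))$ surjects onto $\pi_1(Z_n-G)$, so it is
  enough to prove the statement in $\Pi$. As $G$ is connected, it is also
  enough to prove it for one meridian. Put $F^\circ=F-\Int\Delta$ and
  $B^\circ=B-\Int D$. Then $Z-(G\cup L)$ is the union of the following three
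  pieces:
  \begin{itemize}
  \item $P$, the complement of $G$ in the blow-up of $\Delta\times D$;
  \item $Q=(F^\circ\times D)-T$;
  \item $R$, the complement of $S\cup L$ in the part of $V$ over $B^\circ$.
  \end{itemize}
  Choose a base point $(q_0,\zeta_0)\in\partial\Delta\times\partial D$; it
  lies in all three. The intersections
  \[
    P\cap Q=\partial\Delta\times(D-\{\pm\tfrac18\}),\qquad
    (P\cup Q)\cap R=(F-\{0\})\times\partial D
  \]
  are connected, so the fundamental groups of the pieces generate $\Pi$. Let
  $A$ be the image of $\pi_1(P)$ in $\Pi$. We show that $A$ is generated by a
  meridian, and that $\pi_1(Q)$ and $\pi_1(R)$ normalize it.

  \smallskip\noindent
  \emph{The piece $P$.} Before the smoothing and the blow-up, this piece is the
  product $(\Delta-\{0\})\times(D-\{\pm\frac18\})$. Its fundamental group is
  $\langle\mu_0\rangle\times\langle\mu_+,\mu_-\rangle$, where $\mu_0$ is a
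  meridian of $S$ and $\mu_\pm$ are meridians of the two sheets of $T$.
  Deleting small balls about $p_\pm$ does not change the group. It creates
  two Hopf link complements in the boundary, with groups
  $\langle\mu_0,\mu_\pm\rangle\cong\Z^2$.

  At $p_+$ we glue back the complement in the ball of the annulus
  $\{uv=\delta\}\subset\C^2$. This complement has fundamental group $\Z$,
  generated by a meridian, so we add the relation $\mu_+=\mu_0$. At $p_-$ we
  glue back a disk bundle over the twice punctured exceptional sphere. This
  kills the Hopf fiber, so we add the relation $\mu_0\mu_-=1$. Neither gluing
  adds a generator. Therefore
  \[
    A=\langle\mu_0\rangle=\langle\mu_+,\mu_-\rangle .
  \]

  \smallskip\noindent
  \emph{The piece $Q$.} This is a fiber bundle over $F^\circ$ with fiber
  $D-\{\pm\frac18\}$. The image of the fundamental group of the fiber is normal
  in $\pi_1(Q)$, and its image in $\Pi$ is $\langle\mu_+,\mu_-\rangle=A$. So
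  $\pi_1(Q)$ normalizes $A$.

  \smallskip\noindent
  \emph{The piece $R$.} The torus $L$ lies over the circle
  $\alpha=\{z_4=\frac12\}\subset B^\circ$. The part $H$ of $R$ over $\alpha$
  is the product of $\alpha$ with a punctured annulus, so it is a connected,
  two-sided hypersurface. Its complement $R-H$ is an $(F-\{0\})$-bundle over the
  connected surface $B^\circ-\alpha$, with a section given by $q_0$. By the
  Seifert-Van Kampen theorem, $\pi_1(R)$ is generated by $\pi_1(R-H)$ and one
  loop crossing $H$ once, and we may take this loop in
  $\{q_0\}\times B^\circ$. Hence $\pi_1(R)$ is generated by loops in the fiber
  $(F-\{0\})\times\{\zeta_0\}$ and loops in $\{q_0\}\times B^\circ$. Loops of
  the first kind can be pushed into $F^\circ\times\{\zeta_0\}\subset Q$, so they
  normalize $A$. Loops of the second kind commute with $\mu_0$, because
  $\partial\Delta\times B^\circ\subset R$.
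\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
  Take the base point on the common boundary of the two halves of $X_{m,n}$,
  and let $\mu$ be the circle fiber through it. The fundamental groups of the
  halves generate $\pi_1(X_{m,n})$. By Proposition~\ref{prop:normal} both
  normalize $\langle\mu\rangle$, so this subgroup is normal in
  $\pi_1(X_{m,n})$.

  Killing $\mu$ turns the groups of the two halves into $\pi_1(V_m)$ and
  $\pi_1(V_n)$, and it turns $\pi_1(\partial N)$ into $\pi_1(G)$. Since $\Psi$
  covers $r$, the Seifert-Van Kampen theorem and \eqref{eq:r} give
  \begin{equation}\label{eq:pushout}
    \pi_1(X_{m,n})/\langle\mu\rangle\cong
    \big(\pi_1(V_m)*\pi_1(V_n)\big)\big/
    \big(x^2=b',\ \ y=a',\ \ b=(x')^2,\ \ a=y'\big),
  \end{equation}
  where primes refer to the second factor. (The map $G\to V_n$ factors, up to
  homotopy, through the one-point union of $T$ and $S$ at $p_+$. As these
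  tori have Abelian fundamental groups, the homological information in
  \eqref{eq:r} is all that is needed.)

  In the group \eqref{eq:pushout} the element $a'$ commutes with $(x')^2$; in
  other words, $y$ commutes with $b$. Lemma~\ref{lem:V} gives $x=y=1$, and by
  symmetry $x'=y'=1$. The four relations then give $a=b=a'=b'=1$, and these
  elements generate the group by Lemma~\ref{lem:V}. Thus
  $\pi_1(X_{m,n})=\langle\mu\rangle$ is cyclic.

  Finally, a fiber of $V\to B$ away from $D$ and $\alpha$ misses $L$ and meets
  $G$ transversally in one point. Hence $\mu$ is null-homologous, and so it is
  trivial.
\end{proof}

\subsection{Growth of the Seiberg-Witten invariants}
\label{ssec:computeSW}
We now prove the following estimate.

\begin{thm}\label{thm:SW}
  There is a constant $C$ such that $M_{SW}(X_n)\geq n^2-Cn$ for all
  $n\geq 1$.
\end{thm}

Let $L,L'\subset X_{\infty,\infty}$ be the two copies of the surgery torus, and
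let $X^\circ$ be the complement of open tubular neighborhoods of them. Every
$X_{m,n}$ is obtained by filling the two boundary components of $X^\circ$.

\begin{lem}\label{lem:homology}
  If $m=\infty$ or $n=\infty$, then $b_2^+(X_{m,n})>1$. If $m,n\in\Z$, then the
  restriction $H^2(X_{m,n};\Z)\to H^2(X^\circ;\Z)$ is injective. Moreover,
  $b_2^+(X^\circ)\geq 1$.
\end{lem}
\begin{proof}
  The presentation \eqref{eq:pushout} is also valid when $m$ or $n$ is
  $\infty$, so
  \[
    b_1(X_{m,n})\geq b_1(V_m)+b_1(V_n)-4 .
  \]
  We have $b_1(V_\infty)=3$. We also have $b_1(V_n)\geq 2$ for every $n$,
  because the torus $\{z_4=0\}$ does not separate $M_n$. The first claim now
  follows from \eqref{eq:numbers}. We also see that
  $b_1(X^\circ)\geq b_1(X_{\infty,\infty})\geq 2$.

  For $m,n\in\Z$ we have $H^1(X_{m,n})=0$ by Theorem~\ref{thm:pi1}, and
  $H^2(X_{m,n},X^\circ)\cong\Z^2$ by excision. This gives an exact sequence
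  \[
    0\to H^1(X^\circ)\to \Z^2\to H^2(X_{m,n})\to H^2(X^\circ).
  \]
  Since $b_1(X^\circ)\geq2$, the kernel of the last map is finite. It is
  therefore zero, as $H^2(X_{m,n})$ is torsion free. Dually,
  $H_2(X^\circ;\Q)\to H_2(X_{m,n};\Q)$ is onto, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
  Give one copy of $Z$ its symplectic form and give the other copy the negative
  of that form. The change of sign preserves the orientation of $Z$, and it
  reverses the orientations of $G$ and of its normal bundle. Hence $\Psi$ is a
  gluing of the kind described in Subsection~\ref{ssec:sum}, and
  $X_{\infty,\infty}$ has a symplectic form $\omega$ for which $L$ and $L'$ are
  Lagrangian.

  Let $\ft$ be the restriction of $\s_\omega$ to $X^\circ$. Along a Lagrangian
  torus the tangent bundle is trivial as a complex bundle, so $c_1(\ft)$
  vanishes on $\partial X^\circ$. Let $f(m,n)$ be the sum of the Seiberg-Witten
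  invariants of the extensions of $\ft$ to $X_{m,n}$. By
  Lemma~\ref{lem:homology}, no chambers are involved if $m$ or $n$ is $\infty$.
  If $m,n\in\Z$, then the same lemma shows that the extension is unique. In that
  case $f(m,n)$ is a single Seiberg-Witten value, which we take in either
  chamber; the choice affects it by at most $1$.

  The extensions of $\ft$ to $X_{\infty,\infty}$ have the form $\s_\omega+e$,
  where $e$ is an integral combination of the Poincar\'e duals of $L$ and $L'$.
  These tori are Lagrangian, so $e\cdot[\omega]=0$, and \eqref{eq:taubes} gives
  \[
    f(\infty,\infty)=\pm 1 .
  \]
  Now keep one boundary component of $X^\circ$ filled and apply
  \eqref{eq:formula} to the other, summing over the extensions of $\ft$ across
  the filled component. We get
  \begin{align*}
    f(\infty,n)&=\pm\, n f(\infty,\infty)\pm f(\infty,0),\\
    f(0,n)&=\pm\, n f(0,\infty)\pm f(0,0)+O(1),\\
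    f(n,n)&=\pm\, n f(\infty,n)\pm f(0,n)+O(1),
  \end{align*}
  where the bounded terms account for the choices of chambers. By the first two
  equations, $f(\infty,n)=\pm n+O(1)$ and $f(0,n)=O(n)$. The third then gives
  $\vert f(n,n)\vert=n^2+O(n)$. Since $f(n,n)$ is a single Seiberg-Witten value
  of $X_n$, the estimate follows.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:cover} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  The manifold $X_n$ carries the free involution $\iota_n$, and it is simply
  connected by Theorem~\ref{thm:pi1}. By \eqref{eq:numbers} it has $b_2^+=1$ and
  $b_2^-=3$. Theorem~\ref{thm:SW} shows that $M_{SW}(X_n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  After reversing the orientation if necessary, we may assume that $X$ is
  negative definite. Let $k=b_2(X)>0$. The quotient $X_n/\iota_n$ has
  $\pi_1=\Z/2\Z$, $\chi=3$ and $\sigma=-1$, so it is negative definite with
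  $b_2=1$. By Theorem~\ref{thm:top}, each of the smooth manifolds
  \[
    Y_n=(X_n/\iota_n)\#(k-1)\cpkk
  \]
  is homeomorphic to $X$. The universal cover of $Y_n$ is
  $\widetilde Y_n=X_n\#(2k-2)\cpkk$. By \eqref{eq:blowup} and
  Theorem~\ref{thm:cover}, the numbers $M_{SW}(\widetilde Y_n)$ tend to
  infinity. A diffeomorphism $Y_m\to Y_n$ lifts to the universal covers, and the
  lift preserves orientation because both signatures equal $-2k\neq0$. It
  therefore forces $M_{SW}(\widetilde Y_m)=M_{SW}(\widetilde Y_n)$. Consequently
  the $Y_n$ represent infinitely many diffeomorphism types.
\end{proof}

\end{document}
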